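\documentclass[10pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,url}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\bh[2]{#1^{\{#2\}}}
\newcommand\C{\mathbb{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\begin{center}
{\Large Laplacians of Symmetric Powers of Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct non-isomorphic graphs whose symmetric $k$-th powers have the same Laplacian spectrum for all $k$ at once, so that their Heisenberg Hamiltonians are isospectral. Almost every planar graph belongs to such a pair. More strongly, we construct non-isomorphic graphs whose edges, summed as transpositions, have the same spectrum in every representation of the symmetric group, and we show that isomorphism testing is as hard for these pairs as it is in general. Higher spins are treated in an appendix.
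\end{abstract}

\section{Introduction}

Let $X$ be a graph on $n$ vertices. Its \textsl{symmetric $k$-th power} $\bh Xk$, also called its $k$-token graph, has a vertex for each $k$-subset of $V(X)$; two subsets are joined when one is obtained from the other by moving a single element along an edge of $X$. Taken together, the symmetric powers describe a system of $n$ qubits that exchange excitations along the edges. The direct sum of their adjacency matrices is the $XY$ Hamiltonian on $X$. The direct sum of their Laplacians is, up to normalisation, the Heisenberg Hamiltonian.

Rudolph \cite{Rud} proposed the spectra of both matrices as graph invariants. Audenaert, Godsil, Royle and Rudolph \cite{AGRR} asked whether the adjacency spectrum of some fixed symmetric power determines a graph. They also pointed out that a quantum computer can simulate the exchange Hamiltonian even when $k$ is proportional to $n$, and asked whether the excitation spectrum of a molecule determines its structure.

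The question for fixed $k$ was answered in the negative by Barghi and Ponomarenko \cite{BP} and by Alzaga, Iglesias and Pignol \cite{AIP}. These examples come from the limitations of the Weisfeiler--Leman algorithm: by \cite{AIP}, graphs that it fails to separate in dimension $2k$ have cospectral $k$-th powers. Since dimension $n$ separates all graphs on $n$ vertices, this method cannot reach $k=n/2$. For Laplacians that is the decisive case, because the spectrum of the middle power contains the spectra of all the others \cite{Dal}. Schmidt and Luban \cite{SL} found small isospectral Heisenberg systems by varying the coupling constants continuously. To our knowledge, no pair of unweighted graphs with isospectral Hamiltonians was known.

We show that the Laplacian spectra of all the symmetric powers together do not determine a graph. There is a counterexample on ten vertices, and there is a planar one with maximum valency three. In fact almost every planar graph has a mate (Theorem~\ref{thm:planar}).

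The main result of this paper goes further. Regard each edge of $X$ as a transposition, and let $\Delta(X)$ be the sum of these transpositions in the group algebra of the symmetric group. The Laplacians of the symmetric powers record the action of $\Delta(X)$ in only a few representations. We construct non-isomorphic graphs $X$ and $Y$ such that $\Delta(X)$ and $\Delta(Y)$ are cospectral in \textsl{every} representation (Theorems~\ref{thm:main} and~\ref{thm:24}). So it does not help to allow several species of particle, or even to make all the particles distinguishable. Exponentially many graphs can share these spectra, and the general graph isomorphism problem reduces to the isomorphism problem for such pairs (Theorem~\ref{thm:hard}). In the appendix we show that no bounded range of higher spins determines a graph either.

Our methods have several ancestors. Conservation of the total spin of a set of equivalent sites goes back to Kambe \cite{Kam}. The construction in Section~\ref{sec:twins} uses pseudo-similar vertices \cite{HP,GK}, and the application to planar graphs follows Schwenk's replacement of limbs in trees \cite{Sch}. The dimension count in Section~\ref{sec:fill} is in the spirit of Tutte's rotors \cite{Tut} and of connection matrices of finite rank \cite{FLS}.

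We do not settle the corresponding question for adjacency matrices. Our pairs can be chosen so that their $k$-th powers are also cospectral in that sense for all $k\le cn$, but not, as far as we can prove, for all $k$. The obstacle is described in Section~\ref{sec:adj}.

\section{Preliminaries}

Graphs are finite and simple. We write $L(X)$ for the Laplacian of $X$ and $\phi(M,t)$ for the characteristic polynomial of a matrix $M$. The graph $\bh X0$ has one vertex. We define
\[
\Delta(X)=\sum_{uv\in E(X)}(u\,v)\ \in\ \C[\Sym(V(X))].
\]

The symmetric group acts on the space with a basis vector $e_S$ for each $k$-subset $S$ of $V(X)$. If $uv$ is an edge, then $(u\,v)$ sends $S$ to a neighbour in $\bh Xk$ when $S$ contains exactly one of $u$ and $v$, and fixes $S$ otherwise. Hence, on this space,
\begin{equation}\label{eq:lap}
L(\bh Xk)=\sum_{uv\in E(X)}\bigl(1-(u\,v)\bigr)=|E(X)|-\Delta(X).
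\end{equation}

Let $X$ and $Y$ be graphs with the same vertex set $V$. We call them \textsl{Heisenberg cospectral} if $L(\bh Xk)$ and $L(\bh Yk)$ have the same spectrum for every $k$. We call them \textsl{interchange cospectral} if $\Delta(X)$ and $\Delta(Y)$ have the same spectrum in every representation of $\Sym(V)$. Neither property depends on how the two vertex sets are identified.

\begin{lemma}\label{lem:char}
The graphs $X$ and $Y$ are interchange cospectral if and only if
\[
\chi\bigl(e^{\beta\Delta(X)}\bigr)=\chi\bigl(e^{\beta\Delta(Y)}\bigr)
\]
for all characters $\chi$ of $\Sym(V)$ and all real $\beta$. In this case they are Heisenberg cospectral.
\end{lemma}

\begin{proof}
In a unitary representation $\Delta(X)$ is Hermitian, and the function $\sum_\lambda e^{\beta\lambda}$ of $\beta$ determines its eigenvalues $\lambda$ with their multiplicities. In the trivial representation $\Delta(X)$ acts as $|E(X)|$, so the second claim follows from \eqref{eq:lap}.
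\end{proof}

Interchange cospectrality has other consequences. Taking the regular representation, we see that the Cayley graphs of $\Sym(V)$ generated by $E(X)$ and by $E(Y)$ are cospectral. The \textsl{interchange process} on $X$ applies each edge at rate one, and its law at time $\beta$ is $e^{-\beta|E(X)|}e^{\beta\Delta(X)}$. Since the characters span the class functions, the processes on $X$ and $Y$ have the same distribution of cycle types at all times. Finally, the sum of all transpositions is central, so the complements of $X$ and $Y$ are interchange cospectral too.

\section{Joining Twins}\label{sec:twins}

Two vertices are \textsl{twins} if they have the same set of neighbours; in particular they are not adjacent. Joining twins by an edge changes just one Laplacian eigenvalue \cite{So}. The next lemma extends this to symmetric powers.

\begin{lemma}\label{lem:twin}
Let $u$ and $u'$ be twins of valency $d$ in a graph $Z$ on $n$ vertices. Let $X$ be obtained from $Z$ by joining them, and $W$ by deleting them. Then for $1\le k\le n-1$,
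\[
\frac{\phi(L(\bh Xk),t)}{\phi(L(\bh Zk),t)}
=\frac{\phi(L(\bh W{k-1}),t-d-2)}{\phi(L(\bh W{k-1}),t-d)}.
\]
\end{lemma}

\begin{proof}
The transposition $\tau=(u\,u')$ is an automorphism of $Z$, so it commutes with $L(\bh Zk)$. By \eqref{eq:lap},
\[
L(\bh Xk)=L(\bh Zk)+1-\tau.
\]
Thus the two Laplacians agree on the fixed space of $\tau$, and differ by the scalar $2$ on its $(-1)$-eigenspace. The latter space has the basis
\[
f_S=e_{S\cup u}-e_{S\cup u'},
\]
where $S$ runs over the $(k-1)$-subsets of $V(W)$.

Let $w$ be a neighbour of $u$. If $w\notin S$, then
\[
(u\,w)f_S=e_{S\cup w}-e_{S\cup u'},\qquad
(u'\,w)f_S=e_{S\cup u}-e_{S\cup w}.
\]
If $w\in S$, put $T=(S\setminus w)\cup\{u,u'\}$; then
\[
(u\,w)f_S=e_{S\cup u}-e_T,\qquad (u'\,w)f_S=e_T-e_{S\cup u'}.
\]
In both cases the two vectors sum to $f_S$. So the edges $uw$ and $u'w$ together contribute the identity to \eqref{eq:lap} on this space. The edges of $W$ act on the vectors $f_S$ as they do on the vectors $e_S$. Hence $L(\bh Zk)$ acts on the $(-1)$-eigenspace as $d+L(\bh W{k-1})$, and the lemma follows.
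\end{proof}

\begin{theorem}\label{thm:twin}
Let $\theta$ be an automorphism of a graph $B$, and let $N\subseteq V(B)$. Form $Z$ from $B$ by adding twins $u,u'$ with neighbourhood $N$ and twins $v,v'$ with neighbourhood $\theta(N)$. Then $Z+uu'$ and $Z+vv'$ are Heisenberg cospectral.
\end{theorem}

\begin{proof}
All four new vertices have valency $|N|$, and $\theta$ extends to an isomorphism from $Z\setminus\{v,v'\}$ to $Z\setminus\{u,u'\}$. Apply Lemma~\ref{lem:twin} to each pair. The cases $k=0$ and $k=|V(Z)|$ are trivial.
\end{proof}

The point is that $B$ need not have an automorphism that \textsl{exchanges} $N$ and $\theta(N)$.

\begin{corollary}\label{cor:ten}
There are non-isomorphic connected Heisenberg cospectral graphs on ten vertices. There is also such a pair on nineteen vertices in which both graphs are planar with maximum valency three.
\end{corollary}

\begin{proof}
Let $B$ consist of a triangle $a_0a_1a_2$ with a pendant vertex $b_i$ attached to each $a_i$. Let $\theta$ add $1$ to each index modulo $3$, and take $N=\{a_0,b_1\}$. In each of the two resulting graphs, $b_0$ is the only vertex of valency one. Its neighbour $a_0$ lies in two triangles of $Z+uu'$, but in only one triangle of $Z+vv'$.

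For the second pair, start with the cycle on $\mathbb Z_9$ and attach a pendant vertex to each $i$ not divisible by $3$. Let $\theta$ be the rotation by $3$, and let $N$ consist of the pendant vertex at $1$. An isomorphism between the resulting graphs would preserve the $9$-cycle and exchange its vertices $1$ and $4$. It would therefore act as $i\mapsto5-i$. This is impossible, because $0$ has valency two and $5$ has valency three.
\end{proof}

\section{Planar Graphs}

Let $H$ be a connected graph with a distinguished root. A \textsl{pendant copy} of $H$ in a graph $X$ is an induced copy of $H$ that is joined to the rest of $X$ by exactly one edge, this edge being incident with the root. We need the following result of McDiarmid, Steger and Welsh \cite[Theorem 4.1]{MSW}.

\begin{theorem}\label{thm:msw}
For each connected rooted planar graph $H$ there is a constant $\alpha>0$ such that, for all large $n$, all but a fraction $e^{-\alpha n}$ of the labelled planar graphs on $n$ vertices contain at least $\alpha n$ pendant copies of $H$.\qed
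\end{theorem}

\begin{theorem}\label{thm:planar}
There is a constant $\alpha>0$ such that, for all large $n$, all but a fraction $e^{-\alpha n}$ of the labelled planar graphs on $n$ vertices are Heisenberg cospectral with at least $\alpha n$ other planar graphs, no two of all these graphs being isomorphic.
\end{theorem}

\begin{proof}
Take the six-vertex graph in the proof of Corollary~\ref{cor:ten}, and add a root $r$ adjacent to $b_0$, $b_1$ and $b_2$. The result $B$ is a subdivision of $K_4$, and $\theta$ extends to it by fixing $r$. With $N=\{a_0,b_1\}$ as before, let
\[
H=Z+uu',\qquad H'=Z+vv'.
\]
The sets $N$ and $\theta(N)$ lie on different faces of $B$, so $H$ and $H'$ are planar. Both are $2$-connected. In each, $b_0$ is the only neighbour of $r$ with valency two, and its other neighbour is $a_0$. Counting the triangles on $a_0$ shows that $H$ and $H'$ are not isomorphic as rooted graphs.

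Suppose $X$ is planar and has a pendant copy of $H$. Delete the vertices $u,u',v,v'$ of this copy. Since $\theta$ fixes $r$, it extends to an automorphism of the remaining graph which fixes every vertex outside the copy. By Theorem~\ref{thm:twin}, replacing the copy of $H$ by $H'$ gives a graph Heisenberg cospectral with $X$, and this graph is planar.

Each pendant copy of $H$ or $H'$ is a $2$-edge-connected component. So distinct pendant copies are disjoint, and a replacement does not change the bridges of the graph. It follows that replacing $j$ copies of $H$ reduces the number of pendant copies of $H$ by exactly $j$. Different values of $j$ therefore give non-isomorphic graphs, and Theorem~\ref{thm:msw} completes the proof.
\end{proof}

\section{Filling Twin Classes}\label{sec:fill}

Lemma~\ref{lem:twin} is special to qubits. It works because two qubits in an antisymmetric state do not interact with their common neighbours. To deal with all representations we need a different argument, which rests on the following piece of linear algebra.

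\begin{lemma}\label{lem:alt}
Let $f$ be an $r$-linear form on a complex vector space of dimension less than $r$. If $f$ is unchanged by all even permutations of its arguments, then it is unchanged by all permutations.
\end{lemma}

\begin{proof}
Let $f'$ be obtained from $f$ by exchanging the first two arguments. Every even permutation fixes $f$ and $f'$, and every odd permutation exchanges them. So $f-f'$ is an alternating $r$-linear form, and it must be zero.
\end{proof}

An \textsl{$(r,m)$-frame} is a graph $B$ together with disjoint sets of vertices $C_1,\ldots,C_r$, called its \textsl{classes}, such that:
\begin{itemize}
\item[(a)] each class has $m$ vertices, any two of which are twins;
\item[(b)] for each even permutation $\pi$ of $\{1,\ldots,r\}$, there is an automorphism of $B$ that maps $C_i$ to $C_{\pi(i)}$ for all $i$.
\end{itemize}
If $M_1,\ldots,M_r$ are graphs on $\{1,\ldots,m\}$, then $B[M_1,\ldots,M_r]$ denotes the graph obtained from $B$ by placing a copy of $M_i$ on $C_i$ for each $i$. By (a), its isomorphism class does not depend on how the copies are placed. We write $p(m)$ for the number of partitions of $m$.

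\begin{theorem}\label{thm:main}
Let $B$ be an $(r,m)$-frame with $r>p(m)$, and let $M_1,\ldots,M_r$ be any graphs on $m$ vertices. Then for every permutation $\sigma$ of $\{1,\ldots,r\}$, the graphs
\[
B[M_1,\ldots,M_r]\quad\text{and}\quad B[M_{\sigma(1)},\ldots,M_{\sigma(r)}]
\]
are interchange cospectral.
\end{theorem}

\begin{proof}
Let $V=V(B)$, and fix a bijection $\iota_i$ from $\{1,\ldots,m\}$ to $C_i$ for each $i$. This gives embeddings $c\mapsto c^{(i)}$ of $\C[\Sym(m)]$ in $\C[\Sym(V)]$. Their images commute with each other because the classes are disjoint. They commute with $\Delta(B)$ because every permutation of $C_i$ is an automorphism of $B$.

Fix a character $\chi$ of $\Sym(V)$ and a real number $\beta$. Put $E=e^{\beta\Delta(B)}$, and define an $r$-linear form on $\C[\Sym(m)]$ by
\[
f(c_1,\ldots,c_r)=\chi\bigl(E\,c_1^{(1)}\cdots c_r^{(r)}\bigr).
\]
If $X=B[M_1,\ldots,M_r]$, then
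\[
\Delta(X)=\Delta(B)+\sum_{i=1}^r\Delta(M_i)^{(i)},
\]
and the $r+1$ terms on the right commute. Therefore
\begin{equation}\label{eq:form}
\chi\bigl(e^{\beta\Delta(X)}\bigr)=f\bigl(e^{\beta\Delta(M_1)},\ldots,e^{\beta\Delta(M_r)}\bigr).
\end{equation}
By Lemma~\ref{lem:char}, it is enough to prove that $f$ is symmetric.

Let $g\in\Sym(m)$. Replacing $c_i$ by $gc_ig^{-1}$ conjugates the whole product $E\,c_1^{(1)}\cdots c_r^{(r)}$ by $g^{(i)}$, so it does not change the value of $f$. We may therefore replace each $c_i$ by the average of its conjugates. Hence it suffices to show that $f$ is symmetric on the centre of $\C[\Sym(m)]$, a space of dimension $p(m)$.

Now let $\pi$ be an even permutation, and let $\psi$ be an automorphism of $B$ as in (b). After composing $\psi$ with permutations of the individual classes, we may assume that $\psi\iota_i=\iota_{\pi(i)}$ for all $i$. Then
\[
\psi E\psi^{-1}=E,\qquad \psi\,c^{(i)}\psi^{-1}=c^{(\pi(i))},
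\]
and so
\[
f(c_1,\ldots,c_r)=f(c_{\pi^{-1}(1)},\ldots,c_{\pi^{-1}(r)}).
\]
Since $p(m)<r$, Lemma~\ref{lem:alt} shows that $f$ is symmetric on the centre.
\end{proof}

The theorem is of interest when the graphs $M_i$ are pairwise non-isomorphic, so we need more than $p(m)$ graphs on $m$ vertices. These exist for every $m\ge3$: the disjoint unions of complete graphs already account for $p(m)$ of them, and the path is one more.

\section{Examples}

The smallest case is $m=3$ and $r=4$. In this section $M_i$ is the graph with three vertices and $i-1$ edges, for $i=1,2,3,4$.

\begin{theorem}\label{thm:24}
There are non-isomorphic connected graphs on $24$ vertices that are interchange cospectral.
\end{theorem}

\begin{proof}
Let $P_0$, $P_1$ and $P_2$ be the three partitions of $\{1,2,3,4\}$ into two pairs, indexed modulo $3$. Define a graph $B$ with the following vertices:
\begin{itemize}
\item four independent sets $C_1,\ldots,C_4$ of size three;
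\item for each pair $\{i,j\}$, a vertex $y_{ij}$ adjacent to all of $C_i\cup C_j$;
\item mutually adjacent vertices $a_0,a_1,a_2$, where $a_t$ is adjacent to the two vertices $y_{ij}$ with $\{i,j\}\in P_t$;
\item vertices $b_0,b_1,b_2$, where $b_t$ is adjacent to $a_t$ and to the two vertices $y_{ij}$ with $\{i,j\}\in P_{t+1}$.
\end{itemize}
An even permutation of $\{1,2,3,4\}$ shifts the three partitions cyclically, so $B$ is a $(4,3)$-frame. As $p(3)=3$, the graphs
\[
X=B[M_1,M_2,M_3,M_4],\qquad Y=B[M_2,M_1,M_3,M_4]
\]
are interchange cospectral by Theorem~\ref{thm:main}.

In both graphs the $y_{ij}$ are the only vertices of valency eight. The vertices in the classes are those adjacent to three of the $y_{ij}$, and these three neighbours determine the class. Of the remaining vertices, the $a_t$ have valency five and the $b_t$ have valency three.

So an isomorphism from $X$ to $Y$ permutes the classes, and counting the edges inside them shows that it acts as $(1\,2)$. It therefore induces a transposition $\rho$ on the indices of the three partitions. It maps $a_t$ to $a_{\rho(t)}$, and hence $b_t$ to $b_{\rho(t)}$. Comparing the neighbours of these last two vertices gives $\rho(t+1)=\rho(t)+1$ for all $t$, which is false for a transposition.
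\end{proof}

\begin{corollary}
For each $\ell\ge1$ there are $2^\ell$ pairwise non-isomorphic connected graphs on $25\ell+1$ vertices, any two of which are interchange cospectral.
\end{corollary}

\begin{proof}
Take a path $v_1,\ldots,v_{\ell+1}$. For each $i\le\ell$, choose a new copy of either $X$ or $Y$ from the previous proof, and join $v_i$ to its vertices $a_0,a_1,a_2$. If we delete the edges inside the four classes of any one copy, the whole graph becomes a $(4,3)$-frame. By Theorem~\ref{thm:main} we may change the choices one at a time, so all $2^\ell$ graphs are interchange cospectral.

An isomorphism between two of them fixes $v_{\ell+1}$, the only vertex of valency one, and so it fixes $v_\ell$. Suppose it fixes $v_{i+1}$ and $v_i$. When $v_i$ is deleted, the components not containing $v_{i+1}$ are the $i$-th copy, with $24$ vertices, and (if $i>1$) a component with $25(i-1)$ vertices in which $v_{i-1}$ is the only neighbour of $v_i$. So the isomorphism preserves the $i$-th copy and fixes $v_{i-1}$. By induction, the two graphs arise from the same choices.
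\end{proof}

\section{Hard Pairs}\label{sec:hard}

The pairs above are easy to tell apart by other means. We now show that any instance of the isomorphism problem can be built into an interchange cospectral pair.

Let $M_1,\ldots,M_r$ be pairwise non-isomorphic graphs on $m$ vertices, where $r\ge4$. Let $G_0$ and $G_1$ be graphs on $\nu\ge1$ vertices. We define a graph $B(G_0,G_1)$ as follows.

Begin with vertices $h_1,\ldots,h_r$, which we call \textsl{hubs}. For each $\sigma\in\Sym(r)$, add a path $Q_\sigma$ on $r$ vertices, and join its $j$-th vertex to $h_{\sigma(j)}$. Call the resulting graph $F$. Next, for each $i$, add an independent set $C_i$ of size $m$, with all its vertices adjacent to $h_i$. Finally, for each $\sigma$, join the last vertex of $Q_\sigma$ to all vertices of a new copy of $G_0$ if $\sigma$ is even, and of $G_1$ if $\sigma$ is odd. We put
\[
X(G_0,G_1)=B(G_0,G_1)[M_1,\ldots,M_r].
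\]

\begin{theorem}\label{thm:hard}
The connected graphs $X(G_0,G_1)$ and $X(G_1,G_0)$ are isomorphic if and only if $G_0$ and $G_1$ are isomorphic. If $r>p(m)$, they are interchange cospectral for every choice of $G_0$ and $G_1$.
\end{theorem}

\begin{proof}
A permutation $\pi\in\Sym(r)$ acts on the construction by sending $h_i$ to $h_{\pi(i)}$, $C_i$ to $C_{\pi(i)}$ and $Q_\sigma$ to $Q_{\pi\sigma}$. If $\pi$ is even, this gives an automorphism of $B(G_0,G_1)$, which is therefore an $(r,m)$-frame. If $\pi$ is odd, it gives an isomorphism from $B(G_0,G_1)$ to $B(G_1,G_0)$. Hence
\[
X(G_1,G_0)\cong B(G_0,G_1)[M_2,M_1,M_3,\ldots,M_r],
\]
and the second claim follows from Theorem~\ref{thm:main}.

If $G_0\cong G_1$, the two graphs are clearly isomorphic. Conversely, let $\psi$ be an isomorphism between them. In each graph $F$ is a block, and deleting its edges leaves components that each contain fewer than half of the vertices. No other block has this property: such a block lies inside one of these components, and deleting its edges leaves all the other components joined through $F$. So $\psi$ preserves $F$.

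Within $F$, the hubs have valency $r!$ and the other vertices have valency at most three. The graphs $M_i$ attached to the hubs are pairwise non-isomorphic, so $\psi$ fixes each hub. Therefore $\psi$ permutes the paths $Q_\sigma$. It maps last vertices to last vertices, since these are the only vertices of the paths with neighbours outside $F$. As the hubs are fixed, $\psi$ must fix each $Q_\sigma$. Taking $\sigma$ to be the identity, we see that $\psi$ maps a copy of $G_0$ onto a copy of $G_1$.
\end{proof}

With $m=3$ and $r=4$, the two graphs have $24\nu+112$ vertices. Thus graph isomorphism reduces, with only a linear increase in the number of vertices, to its restriction to interchange cospectral pairs.

We can combine this with two known results. Cai, F\"urer and Immerman \cite{CFI} showed that, for some $c_0>0$ and infinitely many $\nu$, there are non-isomorphic graphs on $\nu$ vertices that the Weisfeiler--Leman algorithm does not separate in any dimension up to $c_0\nu$. Alzaga, Iglesias and Pignol \cite{AIP} showed that if the $2k$-dimensional algorithm does not separate two graphs, then the adjacency matrices of their symmetric $k$-th powers are cospectral.

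\begin{corollary}\label{cor:wl}
For some $c>0$ and infinitely many $n$, there are non-isomorphic connected graphs $X$ and $Y$ on $n$ vertices such that:
\begin{itemize}
\item[(a)] $X$ and $Y$ are interchange cospectral, so $\bh Xk$ and $\bh Yk$ have the same Laplacian spectrum for all $k$;
\item[(b)] the Weisfeiler--Leman algorithm does not separate $X$ and $Y$ in any dimension up to $2cn$;
\item[(c)] $\bh Xk$ and $\bh Yk$ have the same adjacency spectrum for all $k\le cn$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $G_0$ and $G_1$ be the graphs from \cite{CFI}, and take $X=X(G_0,G_1)$ and $Y=X(G_1,G_0)$ with $m=3$ and $r=4$. By Theorem~\ref{thm:hard} they are not isomorphic and (a) holds.

For (b), recall that when $d\ge2$ the $d$-dimensional algorithm fails to separate two graphs exactly when Duplicator wins the bijective game on them with $d+1$ pebbles \cite{CFI,Hel}. Suppose she wins this game on $G_0$ and $G_1$. On $X$ and $Y$ she uses the identity map outside the copies of $G_0$ and $G_1$. On each pair of corresponding copies she follows her winning strategy for the pebbles lying in that pair. All vertices of a copy have the same neighbours outside it, so she wins again. Since $n=24\nu+112$, this proves (b) for a suitable $c$, and (c) follows from \cite{AIP}.
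\end{proof}

\section{The Adjacency Matrix}\label{sec:adj}

The adjacency matrix of $\bh Xk$ is $\Delta(X)-D$, where $D$ is the diagonal matrix whose entry at $S$ counts the edges with both ends or neither end in $S$. The proofs of Lemma~\ref{lem:twin} and Theorem~\ref{thm:main} use the fact that the contribution of the edges inside a class commutes with the contribution of the edges leaving it. This fails once $D$ is subtracted.

The difference is real. The computations reported in \cite{AGRR} show that no two graphs on at most ten vertices have symmetric squares with the same adjacency spectrum. So the ten-vertex graphs of Corollary~\ref{cor:ten}, which no Laplacian of a symmetric power can separate, are separated by the adjacency matrix of the symmetric square. Whether the adjacency spectra of all symmetric powers determine a graph remains open.

All our pairs contain triangles. We do not know whether two non-isomorphic bipartite graphs, or two non-isomorphic trees, can be Heisenberg cospectral.

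\section{Appendix: Heisenberg Hamiltonians of Higher Spin}

Let $s$ be a positive multiple of $1/2$. Place a copy of $\C^{2s+1}$ at each vertex $u$ of $X$, with spin operators $S_u^x$, $S_u^y$ and $S_u^z$. The spin-$s$ Heisenberg Hamiltonian and the magnetisation are the commuting operators
\[
H_s(X)=\sum_{uv\in E(X)}\ \sum_{a\in\{x,y,z\}}S_u^aS_v^a,
\qquad J^z=\sum_u S_u^z.
\]
When $s=1/2$, the term for the edge $uv$ is $\frac12(u\,v)-\frac14$. So by \eqref{eq:lap},
\[
H_{1/2}(X)=\frac{|E(X)|}4-\frac12\bigoplus_{k=0}^nL(\bh Xk),
\]
where the summands correspond to the eigenspaces of $J^z$. Heisenberg cospectral graphs thus have the same energy levels in every uniform magnetic field. Interchange cospectral graphs have the same property for exchange Hamiltonians with any number of states at each site. The proof of Theorem~\ref{thm:main} also adapts to higher spins.

\begin{theorem}
For each $s_0$ there are non-isomorphic connected graphs $X$ and $Y$ that are interchange cospectral, and such that $(H_s(X),J^z)$ and $(H_s(Y),J^z)$ have the same joint spectrum for every $s\le s_0$.
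\end{theorem}

\begin{proof}
Choose an integer $m\ge\max\{3,2s_0+2\}$, and let $M_1,\ldots,M_r$ be all the graphs on $m$ vertices up to isomorphism. Then $r>p(m)$ and, counting the possible numbers of edges,
\[
r\ge\binom m2+1>s_0m+1.
\]
Let $B=B(G_0,G_1)$ be the frame of Section~\ref{sec:hard}, with $G_0\not\cong G_1$. By Theorem~\ref{thm:hard} and its proof, the graphs
\[
X=B[M_1,M_2,M_3,\ldots,M_r],\qquad Y=B[M_2,M_1,M_3,\ldots,M_r]
\]
are connected, non-isomorphic and interchange cospectral.

Fix $s\le s_0$. Let $\mathcal A$ be the algebra of operators on $(\C^{2s+1})^{\otimes m}$ that commute with the three components of the total spin. It contains $H_s(M_i)$ for each $i$. By Schur's lemma it is a direct sum of full matrix algebras, one for each value of the total spin. Hence, if $[\mathcal A,\mathcal A]$ denotes the span of the commutators,
\[
\dim\mathcal A/[\mathcal A,\mathcal A]\le sm+1<r.
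\]

For $c\in\mathcal A$, let $c^{(i)}$ denote $c$ acting on the sites in $C_i$. Since these sites are twins in $B$, they enter $H_s(B)$ and $J^z$ only through their total spin. So $c^{(i)}$ commutes with $E=\exp(\beta H_s(B)+\gamma J^z)$ for all real $\beta$ and $\gamma$. It follows that the form
\[
f(c_1,\ldots,c_r)=\tr\bigl(E\,c_1^{(1)}\cdots c_r^{(r)}\bigr)
\]
vanishes whenever one of its arguments is a commutator, and so it descends to $\mathcal A/[\mathcal A,\mathcal A]$. Conjugating by automorphisms of $B$, as in the proof of Theorem~\ref{thm:main}, shows that $f$ is unchanged by even permutations of its arguments. By Lemma~\ref{lem:alt} it is symmetric. Since
\[
\tr\exp\bigl(\beta H_s(X)+\gamma J^z\bigr)=f\bigl(e^{\beta H_s(M_1)},\ldots,e^{\beta H_s(M_r)}\bigr),
\]
this trace is the same for $X$ and $Y$. As a function of $\beta$ and $\gamma$, it determines the joint spectrum.
\end{proof}

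\end{document}
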